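\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\title{Random lists on complete bipartite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give every vertex of $K_{n,n}$ an independent random list of $k$ out of $s$ colours. Krivelevich and Nachmias proved that a proper colouring from these lists appears at $s\sim 2n$ when $k=2$, and near $s=n/(2^{k-1}\ln 2)$ for larger $k$. We give a short, self-contained proof of their theorem, with a slightly better bound for $k\geq 3$. No sharp threshold theorem is used. Instead we expose the lists one at a time, and show that a crude second moment estimate already gives a colouring with probability tending to one.
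\end{abstract}

\section{Introduction}

Suppose that each vertex of a graph carries a list of colours. The graph is \emph{colourable} from the lists if every vertex can pick a colour from its own list so that adjacent vertices pick different colours. We consider the complete bipartite graph $K_{n,n}$, with lists that are independent and uniformly distributed $k$-subsets of $[s]=\{1,\ldots,s\}$. Here $k$ is fixed and $s=s(n)$. Let $p(n)$ be the probability of colourability, and put
$$r_k=2^{k-1}\ln 2-(k+1)\ln 2-1.$$
Our aim is to reprove the main theorem of \cite{KN}.

\begin{theo}[Krivelevich and Nachmias]\label{main}
Fix $0<\epsilon<1$ and let $s\geq 2k-1$. If $k=2$, then
$$p(n)=\begin{cases}
o(1), & s\leq(2-\epsilon)n,\\
1-o(1), & s\geq(2+\epsilon)n.
\end{cases}$$
If $k\geq 3$, then
$$p(n)=\begin{cases}
o(1), & (2^{k-1}\ln 2)\,s\leq(1-\epsilon)n,\\
1-o(1), & r_k\,s\geq(1+\epsilon)n.
\end{cases}$$
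\end{theo}

This statement makes two implicit conventions explicit. First, $s\geq 2k-1$ is necessary: a smaller set of colours can be cut into two parts that both meet every list, and then $p(n)=1$. Second, the last condition is printed in \cite{KN} as $s\geq(1+\epsilon)n/r_k$. This is the same for $k\geq4$. Since $r_3=-1$, for $k=3$ it must be read as above (compare \cite[Theorem 2.3]{KN}), and is then empty. Our Corollary \ref{better} improves on $r_k$ for every $k\geq 3$, and for $k=3$ it shows that $s\geq(1+\epsilon)n$ suffices.

The hard part is colourability for $k\geq 3$. The proof in \cite{KN} first obtains it with probability bounded away from zero, using the weighted second moment method of Achlioptas and Peres \cite{AP}, their analysis of the resulting exponent, and the Laplace method. It then establishes a sharp threshold, using Bourgain's theorem \cite{Fried} and a theorem of Erd\H{o}s and Simonovits.

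The problem is a form of random monotone $k$-SAT, about which more is now known. Larsson Danielsson and Markstr\"om \cite{LM} compared that model with ordinary random $k$-SAT. Vorobyev \cite{Vor} showed by a short argument that the two have the same threshold, whose value is identified in \cite{AV}. The comparison gives another route to Theorem \ref{main} for $k\geq3$, but that route still needs a lower bound for ordinary $k$-SAT, such as the one in \cite{AP}. This in turn needs a sharp threshold theorem, either Friedgut's \cite{Fried} or one of the recent ones of Carenini \cite{Car} and OpenAI \cite{OAI} (see also \cite{Gam}).

The proof below uses none of these results. Its main step, in Section 3, goes directly from an inequality for the second moment exponent to probability $1-o(1)$. This step tolerates polynomial losses, so it replaces both the Laplace method and the sharp threshold theorem. (Thus we neither use nor reprove the separate sharpness statement \cite[Theorem 2.1]{KN}.) With a suitable weight, the inequality itself takes half a page.

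Several ideas are borrowed. Product weights with no linear Fourier terms come from \cite{AP}, and the restriction to balanced partitions from \cite{KN}. Our particular weight minimises the $L^2$ norm, following the Fourier approach of Wei and Ermon \cite{WE}. Controlling the logarithm of a partition function martingale by the overlap of two samples is familiar for spin glasses and directed polymers \cite{CN,CSY}, as is the use of exponential moments of the overlap \cite{Tal}. He, Li and Yang \cite{HLY} carry out a much finer clause-by-clause analysis of random $k$-SAT for large $k$. For $k=2$ we adapt the bicycle count of Chv\'atal and Reed \cite{CR} and the depth first search argument of Krivelevich and Sudakov \cite{KS}. Sprinkling edges on a long alternating structure, and the suggestion that depth first search could find one, are already in \cite{KN}.

An event holds \emph{almost surely} if its probability tends to $1$ as $n\to\infty$. Throughout, $n$ is large. The letter $C$ denotes a constant that may change from line to line. Like the constants in $O(\cdot)$ and $\Omega(\cdot)$, it depends only on the fixed parameters.

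\section{The general setting}

Give the vertices on one side of $K_{n,n}$ the sign $+1$, and those on the other side the sign $-1$.

\medskip\noindent{\bf Definition}: A \emph{split} is a map $\sigma:[s]\to\{-1,1\}$. It \emph{serves} a vertex of sign $a$ if the list of that vertex contains a colour $c$ with $\sigma(c)=a$. It is \emph{balanced} if $\sum_c\sigma(c)=0$. The \emph{overlap} of two splits is $\rho(\sigma,\tau)=\frac1s\sum_c\sigma(c)\tau(c)$.
\medskip

A colouring of $K_{n,n}$ is proper exactly when no colour is used on both sides. Hence the graph is colourable if and only if some split serves all the vertices. We shall count such splits with weights.

\medskip\noindent{\bf Definition}: A \emph{weight} is a function on $\{-1,1\}^k$ of the form
$$w(y)=1+\sum_{\emptyset\neq J\subseteq[k]}\hat w(J)\prod_{i\in J}y_i$$
that vanishes at $(-1,\ldots,-1)$ and takes values in $[\frac12,\frac32]$ elsewhere. Its \emph{covariance function} is $f(\rho)=\sum_{J\neq\emptyset}\hat w(J)^2\rho^{|J|}$.
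\medskip

Let $H(x)=-x\ln x-(1-x)\ln(1-x)$, and for $|\rho|\leq1$ put
$$I(\rho)=\ln2-H\Big(\frac{1-\rho}{2}\Big)=\sum_{j\geq1}\frac{\rho^{2j}}{2j(2j-1)}.$$
The series and $I(1)=\ln 2$ show that
\begin{equation}\label{quad}
\rho^2/2\leq I(\rho)\leq\rho^2 .
\end{equation}
Colourability for $k\geq3$ follows from the next two theorems.

\begin{theo}\label{boost}
Fix $k\geq3$, $d>0$ and $0<\epsilon<1$. Suppose that the covariance function of some weight satisfies $d\,f(\rho)\leq I(\rho)$ on $[-1,1]$. If $2n\leq(1-\epsilon)ds$, then
$$p(n)=1-O\big(s^{-1/2}\ln^{3/2}s\big).$$
\end{theo}

\begin{theo}\label{weight}
For $k\geq3$ let $D=2^k-k-1$ and $\beta=\max\{\frac12,\ \ln2-6\cdot2^{-k}\}$. There is a weight whose covariance function satisfies $\beta D\,f(\rho)\leq I(\rho)$ on $[-1,1]$.
\end{theo}

\begin{coro}\label{better}
If $k\geq3$ and $\frac12\beta D\,s\geq(1+\epsilon)n$, then $p(n)=1-o(1)$.
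\end{coro}

The corollary contains the last assertion of Theorem \ref{main}, because $\frac12\beta D>r_k$. Indeed, for $k=3$ and $k=4$ this reads $1>-1$ and $\frac{11}4>3\ln2-1$, while for $k\geq5$
$$\tfrac12\beta D\geq2^{k-1}\ln2-\tfrac{k+1}{2}\ln2-3>r_k .$$

Section 3 contains the proof of Theorem \ref{boost}, and Section 4 treats $k=2$. In Section 5 we give the first moment bound, which is the remaining assertion of Theorem \ref{main}, and prove Theorem \ref{weight}.

\section{Almost sure colourability}

We expose the lists one by one and follow the average weight $Z_t$ of the balanced splits. As long as $Z_t$ is not very small, the second moment estimate forces two splits sampled according to their weights to have small overlap. As long as the overlap is small, $\ln Z_t$ moves very little. Together these facts keep the overlap small to the end. Small overlap also means that few colours are strongly committed to one side, and only a list made up entirely of such colours is dangerous.

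\begin{pf}[Proof of Theorem \ref{boost}]
We may generate each list by $k$ independent uniform draws from $[s]$. Indeed, filling up such a list at random to size $k$ gives a uniform $k$-set and preserves colourability. We may also assume that $s$ is even. For odd $s$, use $s+1$ colours and condition on the last one never being drawn. This event has probability $(1+1/s)^{-2nk}\geq e^{-dk}$, so the failure probability grows by at most a constant factor.

Number the vertices $1,\ldots,2n$. If vertex $t$ has sign $a$ and list $(c_1,\ldots,c_k)$, put
$$w_t(\sigma)=w\big(a\sigma(c_1),\ldots,a\sigma(c_k)\big).$$
This lies in $[\frac12,\frac32]$ if $\sigma$ serves $t$, and is zero otherwise. Let $B$ be the set of balanced splits. For $\sigma,\tau\in B$ the $k$ pairs $(a\sigma(c_i),a\tau(c_i))$ are independent. In each pair both entries have mean $0$, and their product has mean $\rho=\rho(\sigma,\tau)$. Expanding $w$ therefore gives
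\begin{equation}\label{moments}
E[w_t(\sigma)]=1,\qquad E[w_t(\sigma)w_t(\tau)]=1+f(\rho).
\end{equation}
For $0\leq t\leq2n$ define $W_t=w_1\cdots w_t$ and
$$Z_t=\frac1{|B|}\sum_{\sigma\in B}W_t(\sigma),\qquad
Y_t=\frac1{|B|^2}\sum_{\sigma,\tau\in B}W_t(\sigma)W_t(\tau)\,e^{\epsilon s\rho(\sigma,\tau)^2/2}.$$
The hypotheses and (\ref{quad}) give $(1+f(\rho))^te^{\epsilon s\rho^2/2}\leq e^{sI(\rho)}$. Group the splits $\tau$ by the number $j$ of colours on which they differ from $\sigma$. Since $\binom sj\leq e^{sH(j/s)}$ and $|B|\geq2^s/(s+1)$, we get
\begin{equation}\label{second}
E[Y_t]\leq\frac1{|B|}\sum_{j=0}^s\binom sj2^se^{-sH(j/s)}\leq(s+1)^2 .
\end{equation}

Let $A_t$ be the event that $Z_j\geq Z_{j-1}/8$ for all $1\leq j\leq t$. As $Z_0=1$, we have $Z_t>0$ on $A_t$. In particular $A_{2n}$ implies colourability. On $A_t$, write $\av{\cdot}$ for the average over independent splits $\sigma,\tau\in B$, each sampled with probability proportional to $W_t$, and put
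$$L_t=\ln Z_t,\qquad R_t=\av{\rho(\sigma,\tau)^2}.$$
Outside $A_t$ put $L_t=R_t=0$. Finally, let $u_t=\ln^2s+E[L_t^2]$.

\medskip\noindent\emph{Step 1: $L_t$ controls the overlap.}
On $A_t$, Jensen's inequality and the bound $\ln y\leq\sqrt y$ give
$$\frac{\epsilon s}2R_t\leq\ln\av{e^{\epsilon s\rho^2/2}}=\ln Y_t-2L_t
\leq2\ln(s+1)+\frac{\sqrt{Y_t}}{s+1}+2|L_t| .$$
Squaring, taking expectations and using (\ref{second}), we obtain
\begin{equation}\label{overlap}
E[R_t^2]\leq Cu_t/s^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the overlap controls $L_{t+1}$.}
Let $t<2n$, and condition on an outcome of the first $t$ lists for which $A_t$ holds. Put
$$\xi=Z_{t+1}/Z_t-1=\av{w_{t+1}(\sigma)}-1\in[-1,\tfrac12].$$
By (\ref{moments}) and (\ref{quad}), $\xi$ has conditional mean $0$ and conditional variance $\av{f(\rho)}\leq R_t/d$. Moreover,
$$L_{t+1}^2\leq(L_t+\xi)^2+C(1+|L_t|)\,\xi^2 .$$
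Indeed, if $\xi\geq-\frac78$ then $L_{t+1}=L_t+\ln(1+\xi)=L_t+\xi+O(\xi^2)$, and otherwise $A_{t+1}$ fails and $L_{t+1}=0$. Now take expectations, recalling that $L_t=L_{t+1}=0$ outside $A_t$. The Cauchy--Schwarz inequality and (\ref{overlap}) yield
$$u_{t+1}\leq u_t+C\,E\big[(1+|L_t|)R_t\big]\leq(1+C/s)\,u_t .$$
Since $u_0=\ln^2s$ and $2n\leq ds$, it follows that $u_t\leq C\ln^2s$ for all $t\leq2n$. Hence
\begin{equation}\label{small}
E[R_t^2]\leq C\Big(\frac{\ln s}{s}\Big)^2 .
\end{equation}

\medskip\noindent\emph{Step 3: dangerous lists are rare.}
On $A_t$, call a colour $c$ \emph{biased} if $|\av{\sigma(c)}|>\frac12$. Because
$$\frac1s\sum_c\av{\sigma(c)}^2=\av{\rho(\sigma,\tau)}\leq\sqrt{R_t},$$
the proportion $b$ of biased colours is at most $4\sqrt{R_t}$. If the list of vertex $t+1$ contains an unbiased colour, then the sampled split serves that vertex with probability at least $\frac14$, so $Z_{t+1}/Z_t=\av{w_{t+1}(\sigma)}\geq\frac18$. The chance that the list contains only biased colours is $b^k\leq b^3$. Thus, by Jensen's inequality and (\ref{small}),
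$$\Pr[A_t\setminus A_{t+1}]\leq64\,E[R_t^{3/2}]\leq64\,E[R_t^2]^{3/4}\leq C\Big(\frac{\ln s}{s}\Big)^{3/2}.$$
Summing over the $2n\leq ds$ steps proves the theorem.
\end{pf}

\section{Case $k=2$}

Regard each list as an edge joining its two colours and carrying the sign of its vertex. We obtain a multigraph on $[s]$ with $n$ positive and $n$ negative edges, all independent. A split serves an edge if it gives one of the endpoints the sign of the edge. A path or cycle is \emph{alternating} if it repeats no colour and consecutive edges have opposite signs.

\begin{prop}\label{obstruction}
If no split serves all the edges, then there is an alternating path together with two further edges whose endpoints all lie on the path.
\end{prop}

\begin{pf}
Let $F$ be a minimal set of edges that no split serves. Every colour touched by $F$ meets edges of $F$ of both signs. Otherwise we could serve the edges avoiding that colour, by minimality, and then use the colour to serve the rest.

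Take a longest alternating path $P$ in $F$. At each end of $P$ choose an edge of $F$ whose sign is opposite to that of the end edge. The chosen edges are not edges of $P$, and by maximality their endpoints lie on $P$. If they are distinct, we are done.

Otherwise a single edge closes $P$ into an alternating cycle $Q$. We can serve $Q$ by orienting it and giving each colour the sign of its outgoing edge, and we can serve $F\setminus Q$ by minimality. So some $e\in F\setminus Q$ touches $Q$. If $e$ had an endpoint outside $Q$, then following $e$ and going round $Q$ in the appropriate direction would give an alternating path longer than $P$. Hence $e$ and the closing edge are the two required edges.
\end{pf}

\begin{prop}\label{path}
Fix $\eta>0$. Suppose that each of the $2\binom s2$ signed edges on $[s]$ is present independently with probability $(1+\eta+o(1))/s$. Then, with probability tending to $1$ as $s\to\infty$, there is a path $c_1,c_2,\ldots$ of length $\Omega(s)$ in which the edge $c_ic_{i+1}$ has sign $(-1)^i$.
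\end{prop}

\begin{pf}
Run the following depth first search, in which a colour is \emph{visited} once it has been pushed on the stack. If the stack is empty, push any unvisited colour. If the stack is $c_1,\ldots,c_i$, choose an unvisited colour $c$ not yet tested from $c_i$, test for an edge $c_ic$ of sign $(-1)^i$, and push $c$ if it is present. If there is no such $c$, pop $c_i$. The stack is always a path of the required kind. No pair is tested twice, so we may read the answers from an infinite sequence of independent trials.

Fix $0<\delta<1$ with $(1+\eta)(1-\delta)^2>1$, and stop when $v=\lfloor\delta s\rfloor$ colours have been visited. Suppose the stack then holds fewer than $\delta v$ colours. At least $(1-\delta)v$ colours have been popped, and each was tested against all of the at least $(1-\delta)s$ unvisited colours. So the first $\lceil(1-\delta)^2vs\rceil$ trials contained at most $v$ successes. But their number of successes is binomial with mean $(1+\eta+o(1))(1-\delta)^2v$, so by Chebyshev's inequality this has probability $o(1)$.
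\end{pf}

\begin{pf}[Proof of Theorem \ref{main} for $k=2$]
Let $s\geq(2+\epsilon)n$. To count the configurations of Proposition \ref{obstruction} whose path has $\ell$ edges, choose the colours and the first sign of the path, the lists that form it, and the two further lists. The expected number of configurations is at most
$$\sum_{\ell\geq1}2s^{\ell+1}\bigg(\frac{n}{\binom s2}\bigg)^{\ell}(2n)^2\Big(\frac{\ell+1}s\Big)^4
\leq\frac2s\sum_{\ell\geq1}(\ell+1)^4\Big(\frac{2n}{s-1}\Big)^\ell=O(1/s).$$
Thus $p(n)=1-o(1)$.

Now let $s\leq(2-\epsilon)n$, and fix $\eta>0$ with $n\geq(1+3\eta)s/2$. The first moment bound (Proposition \ref{first} below) covers $s\leq n/2$, so we may assume that $s\to\infty$. In place of $n$ edges of each sign, draw a Poisson number with mean $(1+2\eta)(s-1)/2$. Almost surely both numbers are at most $n$, so it suffices to show that almost surely no split serves the new multigraph. Its signed edges have independent Poisson multiplicities of mean $(1+2\eta)/s$. We expose them in two independent rounds, with means $(1+\eta)/s$ and $\eta/s$.

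Almost surely the first round contains a path $c_1,\ldots,c_{4h}$ as in Proposition \ref{path}, with $h=\Omega(s)$. If $\sigma$ serves this path, then $\sigma(c_i)=(-1)^{i-1}$ forces $\sigma(c_{i+1})=(-1)^i$. Hence either $\sigma(c_i)=(-1)^i$ for all $i\leq2h$, or $\sigma(c_i)=(-1)^{i-1}$ for all $i>2h$. In particular, $\sigma$ is identically $-1$ on one of the two sets
$$\{c_1,c_3,\ldots,c_{2h-1}\},\qquad\{c_{2h+2},c_{2h+4},\ldots,c_{4h}\}.$$
With probability at least $1-2e^{-\eta\binom h2/s}=1-o(1)$, the second round puts a positive edge inside each of these sets. Then no split serves the path and both of these edges.
\end{pf}

\section{Case $k\geq3$}

We begin with the usual first moment bound, which also holds for $k=2$.

\begin{prop}\label{first}
If $k\geq2$ and $2k-1\leq s\leq(1-\epsilon)n/(2^{k-1}\ln2)$, then $p(n)=o(1)$.
\end{prop}

\begin{pf}
Let $q_s=\min_{0\leq j\leq s}\big(\binom jk+\binom{s-j}k\big)/\binom sk$. A split with parts of sizes $j$ and $s-j$ serves all the vertices with probability
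$$\bigg(1-\frac{\binom jk}{\binom sk}\bigg)^n\bigg(1-\frac{\binom{s-j}k}{\binom sk}\bigg)^n\leq e^{-nq_s},$$
so $p(n)\leq2^se^{-nq_s}$. Since $\binom jk/\binom sk=(j/s)^k+O(1/s)$, convexity gives $q_s\to2^{1-k}$. Hence for $s$ above some constant we have $q_s\geq(1-\epsilon/2)2^{1-k}$ and $p(n)\leq e^{-\epsilon2^{-k}n}$. For each of the finitely many other values of $s$ we have $q_s>0$, as $s\geq2k-1$, and the bound again tends to zero.
\end{pf}

It remains to construct the weight. By (\ref{quad}) it can have no linear terms. We make it vanish at $(-1,\ldots,-1)$ by giving all $D$ higher coefficients the same absolute value.

\begin{pf}[Proof of Theorem \ref{weight}]
Let
$$w(y)=1-\frac1D\sum_{|J|\geq2}\prod_{i\in J}(-y_i)
=1+\frac1D\Big(1-\sum_iy_i-\prod_i(1-y_i)\Big).$$
The first expression shows that $w(-1,\ldots,-1)=0$. At any other point the last product vanishes and $|1-\sum_iy_i|\leq k-1\leq D/2$. So $w$ is a weight. Its covariance function is $f=g/D$, where
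$$g(\rho)=\frac1D\sum_{j=2}^k\binom kj\rho^j ,$$
and we have to show that $\beta g(\rho)\leq I(\rho)$.

Since $g(\rho)\leq g(|\rho|)$, $I$ is even, and both functions are continuous, we may assume $0<\rho<1$. The ratio $g(\rho)/\rho^2$ is increasing and $g(1)=1$, so $g(\rho)\leq\rho^2\leq2I(\rho)$. This settles $k=3,4$, where $\beta=\frac12$.

Let $k\geq5$, so that $\beta=\ln2-6\cdot2^{-k}$, and put $x=(1-\rho)/2$. The quantity $Dg(\rho)/(1+\rho)^k$ is the probability of at least two successes in $k$ trials with success probability $\rho/(1+\rho)\leq\frac12$. It is therefore at most $D/2^k$, which gives
\begin{equation}\label{power}
g(\rho)\leq(1-x)^k\leq e^{-kx}.
\end{equation}

Suppose first that $\rho\leq\frac34$. By monotonicity and (\ref{power}), $g(\rho)/\rho^2\leq\frac{16}9(\frac78)^k$. For $k=5$, $k=6$ and $k\geq7$, the product $\beta\cdot\frac{16}9(\frac78)^k$ is less than $0.51\cdot0.92$, $0.6\cdot0.8$ and $0.7\cdot0.7$ respectively. In each case $\beta g(\rho)\leq\rho^2/2\leq I(\rho)$.

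Suppose now that $\rho>\frac34$, that is, $x<\frac18$. Put $z=x\log_2(e/x)$, so that $H(x)\leq z\ln2$. Both $z$ and $z^2/x$ increase with $x$ on $(0,\frac18]$, and evaluating at $\frac18$ gives $z<0.6$ and $z^2<2.5x$. As $\log_2e<1.5$, we get $z+z^2\leq x\log_2(16/x)$. Also $1-z\geq e^{-z-z^2}$ for $0\leq z\leq0.6$. Together with (\ref{power}), this yields
$$\frac{I(\rho)}{g(\rho)}\geq(\ln2)(1-z)e^{kx}\geq(\ln2)\,e^{-x\log_2(2^{4-k}/x)}
\geq\ln2-x\ln\frac{2^{4-k}}x\geq\ln2-\frac{2^{4-k}}e .$$
The last two steps use $e^{-y}\geq1-y$ and $x\ln(a/x)\leq a/e$. Since $16/e<6$, the right-hand side exceeds $\beta$. This proves Theorem \ref{weight}, and with it Theorem \ref{main}.
\end{pf}

\end{document}
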